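# The Approximability of Weighted Vertex Cover with Hard Capacities

Claude

*Autonomous unpublished manuscript*

**Abstract.** On hypergraphs with edges of size at most $f$, vertex cover with hard capacities (VC-HC) has a tight $f$-approximation when the vertices are unweighted (Kao; Wong, SODA 2017). With arbitrary weights it is as hard as set cover (Chuzhoy and Naor, FOCS 2002). We determine its approximability between these extremes. For weights in $[1,W]$, we give a deterministic polynomial-time algorithm whose ratio is $f$ for $W\le f-1$, is $O(f)$ for $W=O(f)$, and is $(1+o(1))f\ln(W/f)$ as $W/f\to\infty$. We also prove that ratio $(1-o(1))f\ln(W/f)$ is NP-hard. Both error terms are uniform in $f$.

The main tool is a margin lemma. It shows that the capacity constraints can be tightened, each at its own scale, so that a greedy algorithm still makes progress at rate nearly $1/f$.

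**Keywords:** capacitated vertex cover, hard capacities, round-or-cut, approximation algorithm, hardness of approximation

## 1 Introduction

An instance of weighted VC-HC is a hypergraph on $n$ vertices whose edges have size at most $f$. Each edge has a demand. Each vertex has a weight, a capacity, and a limited number of copies. We must buy copies of least total weight so that the demand of every edge can be distributed among its endpoints within the capacity bought. The *spread* $W$ is the ratio of the largest weight to the smallest.

Chuzhoy and Naor [5] introduced the problem and found that weights change its character. They gave a 3-approximation for unweighted simple graphs, and showed that weights in $\{0,1\}$ already make the problem as hard as set cover. Later work concentrated on the unweighted case. Gandhi et al. [11] obtained ratio 2 for simple graphs. For hypergraphs, Saha and Khuller [22] obtained $O(f)$, Cheung, Goemans and Wong [4] obtained $2f$, and Kao [15] and Wong [25] independently obtained $f$.

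Much less is known with weights. Wolsey's greedy algorithm [24, 5] has a ratio logarithmic in the largest capacity, which is not bounded in terms of $f$, $W$ or even $n$. The iterative rounding arguments pay for each leftover vertex with a saturated one, and so lose a factor linear in $W$. This leaves the following question.

> *How far does the $f$-approximation extend to weighted vertices, and what is the best ratio beyond that point?*

### 1.1 Our Results

We answer the question for all $f$ and $W$ up to an absolute constant factor, and with the exact leading constant when $W/f$ is large.

**Theorem 1.** Let $f\ge2$ and $L=\max\{3,\ \ln(\min\{W,n\}/f)\}$. Weighted VC-HC has a deterministic polynomial-time algorithm with approximation ratio
$$\min\Big\{\max\{f,\,W+1\},\ \ f\cdot\big(L+O(\sqrt{L\ln L})\big)\Big\}.$$
The hidden constant is absolute. Demands, capacities, multiplicities and weights are arbitrary and given in binary.

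**Theorem 2.** For every $\varepsilon>0$ there is a $K_0$ such that, for all fixed $f\ge2$ and $W\ge K_0f$, it is NP-hard to approximate weighted VC-HC within $(1-\varepsilon)f\ln(W/f)$. This holds even if all weights are in $\{1,W\}$ and all multiplicities are 1.

At $W=1$, Theorem 1 is the theorem of Kao and Wong. Its first term is a direct adaptation of Wong's argument. The second term is our main contribution. For arbitrary weights it gives ratio $O(f\log n)$, independent of the demands and capacities.

Ordinary vertex cover is NP-hard to approximate within $f-1-\varepsilon$ for $f\ge 3$ [8]. Hence, unless P = NP, the best possible ratio is
$$\Theta\big(f\cdot\max\{1,\log(W/f)\}\big)$$
for all fixed $f$ and $W$. In particular, ratio $f$ is attainable up to spread $\Theta(f)$ and no further. We do not determine the exact ratio when $W$ is between $f-1$ and a constant multiple of $f$, or the second-order term.

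The algorithm uses the round-or-cut framework [3, 1] with inequalities in the style of Wolsey [24]. It ends with a moving barrier, an idea taken from Batson, Spielman and Srivastava [2]. The new ingredient is the choice of a *margin* at every vertex, which removes the dependence on the size of the numbers. The hardness proof extends Feige's partition systems [10], and uses set cover instances of the bounded kind studied by Trevisan [23].

Section 2 sets up the problem. Section 3 introduces margins, Section 4 gives the algorithm, and Section 5 analyzes it. Section 6 proves Theorem 2. Three proofs are deferred to the appendices.

### 1.2 Further Related Work

**Vertex cover and soft capacities.** Ratio $f-\varepsilon$ for ordinary vertex cover is hard under the Unique Games Conjecture [19]. Recent preprints prove NP-hardness for $f\ge4$ [18], and announce it for $f=2$ together with the conjecture itself [21]. We use none of these results. With unlimited copies, ratio $f$ is attainable for all weights [14].

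**VC-HC with relaxed requirements.** Weighted instances admit ratio $O(f)$ if the multiplicity bounds may be violated by a constant factor [17]; see also [12]. Lokshtanov et al. [20] give parameterized approximations. The partial and partition versions of the unweighted problem are treated in [16, 7].

## 2 Problem Statement and LP Relaxation

Let $G=(V,E)$ be the hypergraph, with positive integer demands $d_e$, nonnegative integer capacities $c_v$ and multiplicities $m_v$, and rational weights $w_v\ge0$. We set $W=\infty$ if some weight is zero. For a vector $a$ we write $a(T)=\sum_{v\in T}a_v$, and $E(T)$ is the set of edges contained in $T$.

An *assignment* $g$ consists of numbers $g_{e,v}\ge0$ with $\sum_{v\in e}g_{e,v}=d_e$. Its *load* at $v$ is $g(v)=\sum_e g_{e,v}$. A solution buys $z_v\le m_v$ copies of each $v$ so that some assignment has $g(v)\le c_vz_v$ for all $v$. We assume that a solution exists, and denote the least weight by OPT. By max-flow min-cut, an assignment with loads at most $a$ exists if and only if $d(E(T))\le a(T)$ for all $T\subseteq V$.

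**The natural LP.** The relaxation used in [15, 25] minimizes $\sum_v w_vx_v$ subject to
$$\sum_{v\in e}h_{e,v}=1,\qquad \sum_{e\ni v}d_eh_{e,v}\le c_vx_v,\qquad 0\le h_{e,v}\le x_v\le m_v. \tag{LP}$$
It cannot give a ratio below $W$. Take one edge $\{u,v\}$ of large demand $d$, with $c_u=d-1$, $c_v=d$, $w_u=1$ and $w_v=W$. The optimum is $W$, whereas (LP) pays at most $1+W/d$. We therefore use (LP) only for small $W$, in Appendix B, and otherwise generate inequalities as we need them.

**Parameters.** Fix a rational $\varepsilon\in(0,1/2]$ and put
$$\eta=\frac{1-\varepsilon}{f},\qquad \lambda=\Big\lceil \frac{c_1}{\varepsilon}\ln\frac1\varepsilon\Big\rceil,\qquad W'=\min\{n,\max\{W,2\}\},$$
where $c_1$ is a large absolute constant. The case $\mathrm{OPT}=0$ can be tested directly. Otherwise we run the algorithm for polynomially many budgets $X$, each a power of $1+\varepsilon$, and keep the best output. We analyze the run with $\mathrm{OPT}\le X\le(1+\varepsilon)\mathrm{OPT}$.

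**Lemma 3.** In polynomial time we can buy copies of total weight at most $4X$, and replace the other copies by a set $N$ of *items*, each a bundle of copies of one vertex. After all weights and $X$ are divided by a common factor, the following hold.

1. Each vertex has at most $n$ items, all identical.
2. Item weights lie in $[1,\min\{W',X\}]$.
3. Copies were bought at no more than $X$ vertices.
4. Some set of items of weight at most $X$ completes the purchase to a solution.

*Proof.* Let $u=\max\{\min_vw_v,\ X/n\}$. If $w_v\ge u$, every copy of $v$ is an item. If $w_v=0$, buy all copies. If $0<w_v<u$, let $k=\lceil u/w_v\rceil$, buy $\min\{m_v,\ k+(m_v\bmod k)\}$ copies, and group the rest into bundles of $k$.

Purchases occur only if $u=X/n$, and cost at most $4u$ per vertex. A bundle has weight in $[u,2u)$. If the optimum uses $z_v$ copies of a bundled vertex, then at most $z_v/k$ bundles replace them, since either $k$ copies or all copies are already bought.

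A solution within budget uses at most $X/u\le n$ items. So we may delete items heavier than $X$, keep at most $n$ per vertex, and divide by $u$. ∎

From now on, item $i$ has vertex $v_i$, weight $w_i$ and capacity $c_i$, and $c_v$ denotes the capacity of an item of $v$. For $S\subseteq N$, the vector $c_S\in\mathbb Z^V$ gives the capacity that $S$ supplies at each vertex. A *cover* is a set of items that completes the purchase to a solution.

**Cuts.** Let $x\in[0,1]^N$ satisfy $\langle w,x\rangle\le X$. A *cut* for $x$ is a pair $q\in\mathbb R_{\ge0}^N$, $q_0>0$ such that
$$q(O)\ge q_0\ \text{ for every cover }O,\qquad\text{and}\qquad \langle q,x\rangle\le(1-\varepsilon/4)\,q_0 .$$

We use the ellipsoid method in the following standard form [13, Chapter 6]. Suppose that an oracle, given a rational point, either stops the computation or returns a violated linear inequality of encoding length at most $\varphi$. Then, after a number of calls polynomial in $\varphi$ and the dimension, either the oracle has stopped or the returned inequalities have no common solution.

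## 3 Margins and Loans

Fix $x$ as above. Buy all items with $x_i>1/4$, at weight at most $4X$, and remove them from $N$. A cut for the remaining instance, extended by zeros, is also a cut for the earlier one. Let $b\in\mathbb Z^V$ be the capacity bought so far, and define
$$F(T)=b(T)-d(E(T)).$$
The function $F$ is integral and submodular. A set $O$ is a cover if and only if $F(T)+c_O(T)\ge0$ for all $T$.

The greedy algorithm shrinks the unserved demand geometrically. However, as the one-edge example shows, a tiny remainder can be as expensive to remove as a large one. We therefore ask each vertex $v$ for an extra amount $\sigma_v\ge0$ of capacity, its *margin*. Getting close to this stronger goal will meet the original goal exactly.

Let $\nu=1/(2n)$.

**Definition 1 (Loan).** Given $\sigma$, a vector $\ell\ge0$ is a *loan* for $S\subseteq N$ if
$$F(T)+c_S(T)+\nu|T|+\ell(T)\ge\sigma(T)\quad\text{for all }T\subseteq V.$$
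It is *minimal* if no coordinate can be decreased.

If $S$ has a loan $\ell\le\sigma$, then $F(T)+c_S(T)\ge-1/2$ for all $T$, so $S$ is a cover by integrality. Our task is thus to buy items until the loan drops below the margin. The next definition describes how this can get stuck.

**Definition 2 (Stall).** Let $S\subseteq N$ and let $a\in\mathbb R^V$ satisfy $a\ge c_S+\nu\mathbf 1$. Put $\delta(T)=\sigma(T)-F(T)-a(T)$. For $U\subseteq V$ and $i\notin S$, put
$$\Delta(U)=\max_{T\subseteq U}\delta(T),\qquad \Delta_i(U)=\max_{T\subseteq U}\big(\delta(T)-c_i\mathbf 1[v_i\in T]\big),$$
$$\Gamma(U)=\sum_{i\notin S}x_i\big(\Delta(U)-\Delta_i(U)\big).$$
The pair $(S,a)$ is a *stall* if $\Gamma(V)<\eta\Delta(V)$.

These quantities can be computed by submodular minimization.

**Lemma 4 (Repayment).** Let $\ell$ be a minimal loan for $S$, and let $y\in\mathbb Q_{\ge0}^V$. In polynomial time we can find either a stall, or vectors $0\le\xi^i\le\ell$ for $i\notin S$ such that $\ell-\xi^i$ is a loan for $S+i$ and
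$$\sum_{i\notin S}x_i\langle y,\xi^i\rangle\ge\eta\langle y,\ell\rangle .$$

*Proof.* Let $\phi(T)=F(T)+c_S(T)+\nu|T|+\ell(T)-\sigma(T)$, a nonnegative submodular function. The vectors $0\le\xi\le\ell$ for which $\ell-\xi$ is a loan for $S+i$ form a polymatroid with rank function
$$\rho_i(A)=\min_T\big\{\phi(T)+c_i\mathbf 1[v_i\in T]+\ell(A\setminus T)\big\}.$$
Without the term in $c_i$ this minimum is 0, because $\ell$ is minimal. Hence for $a=c_S+\nu\mathbf 1+\ell\cdot\mathbf 1_{V\setminus A}$ we have $\Delta(V)=\ell(A)$ and $\Delta_i(V)=\ell(A)-\rho_i(A)$.

Test this pair for each level set $A_t=\{v:y_v>t\}$, $t\ge0$. If none is a stall, then $\sum_ix_i\rho_i(A_t)\ge\eta\,\ell(A_t)$ for all $t$. The polymatroid greedy algorithm [9] gives $\xi^i$ with $\xi^i(A_t)=\rho_i(A_t)$ for all $t$. Integrating over $t$ proves the lemma. ∎

## 4 Rounding by Loan Repayment

Let $C=18C_0$, where $C_0=e^{O(\lambda)}$ is the integer from Lemma 8 below. Write $\bar x_v=\sum_{i:v_i=v}x_i$, and let
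$$V_1=\{v:\ b_v>0,\ \text{or }\{v\}\in E,\ \text{or }\bar x_v>1/(C+1)\}.$$
At most $5X$ vertices have $b_v>0$. Every other vertex with $\{v\}\in E$ has an item in every cover, so there are at most $X$ of them. Hence $|V_1|\le(C+7)X$.

We search for an assignment $g$ and a margin $\sigma$ with
$$g(v)\le b_v+C\sigma_v,\qquad 0\le\sigma_v\le d(E)\qquad(v\in V), \tag{1}$$
$$\sigma_v\le\begin{cases}0&\text{if }\bar x_v\le\eta,\\ \bar x_vc_v&\text{otherwise}\end{cases}\qquad(v\notin V_1). \tag{2}$$
Given such a pair, we run the procedure below. It stops as soon as Lemma 4 finds a stall. To *take* item $i$ means to add it to $S$, replace $\ell$ by $\ell-\xi^i$, and then decrease $\ell$ to a minimal loan. Prices $y_v$ are 0 wherever $\sigma_v=0$.

**Procedure Repay$(g,\sigma)$.**

1. Let $S$ contain one item of each $v\notin V_1$ with $\bar x_v>\eta$. Start from $\ell=(C+1)\sigma\cdot\mathbf 1_{V_1}$ and decrease it to a minimal loan.
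2. Put $y_v=1/\sigma_v$. While $\langle y,\ell\rangle>fX/W'$, apply Lemma 4 and take the item maximizing $\langle y,\xi^i\rangle/w_i$.
3. Put $B=2(C+1)$. While $\ell\ne0$ and $B>1$, apply Lemma 4 with $y_v=1/(B\sigma_v-\ell_v)$, and proceed as follows.
   - (a) If some item has $\langle y,\xi^i\rangle\ge1$, take it.
   - (b) Otherwise take the item maximizing $\langle y,\xi^i\rangle/w_i$, and divide $B$ by $1+\eta w_i/(4X)$.
4. Output $S$.

A stall shows that the margin was too ambitious on some set of vertices. In Section 5 we turn it into a new linear constraint on $\sigma$, and search again. The outcome is the following.

**Proposition 5.** Given $x$, in time polynomial in the input size and $e^{\lambda}$, we can find either a cut or a cover of weight at most $(X/\eta)\,(L+O(\lambda))$.

## 5 Approximation Guarantee

### 5.1 The Cost of Repayment

**Lemma 6.** If Repay does not stall, it outputs a cover of weight at most $(X/\eta)(L+O(\lambda))$.

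*Proof.* **Step 1.** The items chosen weigh at most $X/\eta$. By (1), $g(v)+\sigma_v\le b_v+(C+1)\sigma_v$. For $v\notin V_1$, constraint (2) gives $(C+1)\sigma_v\le c_S(v)$. Summing over $T$ and using $d(E(T))\le\sum_{v\in T}g(v)$ shows that the initial $\ell$ is a loan. Loans only decrease afterwards.

**Step 2.** Initially $\langle y,\ell\rangle\le(C+1)(C+7)X$. Since $\langle w,x\rangle\le X$, Lemma 4 shows that the chosen item has
$$\langle y,\xi^i\rangle\ge\frac{\eta w_i}{X}\langle y,\ell\rangle. \tag{3}$$
So taking it multiplies $\langle y,\ell\rangle$ by at most $e^{-\eta w_i/X}$. The last item weighs at most $X$, and $\ln(W'/f)\le L$. The step therefore costs at most $(X/\eta)(L+2\ln(C+7))+X$.

**Step 3.** Consider the potential
$$\Psi=-\sum_{v:\sigma_v>0}\ln\Big(1-\frac{\ell_v}{B\sigma_v}\Big)\ge0.$$
Initially $\ell_v/(B\sigma_v)\le1/2$, so $\Psi\le fX/W'$. We show that $\Psi$ stays finite and never increases.

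Write $Y=\langle y,\ell\rangle$ and $\gamma=\langle y,\xi^i\rangle$. Taking $i$ lowers $\Psi$ by at least $\sum_v\ln(1+y_v\xi^i_v)\ge\ln(1+\gamma)$. In case (a) this is at least $\ln2$.

In case (b), put $\tau=\eta w_i/(4X)$. Inequality (3) holds here too, and gives $\tau Y\le\gamma/4<1/4$. Dividing $B$ by $1+\tau$ raises $\Psi$ by at most
$$-\sum_v\ln(1-\tau y_v\ell_v)\le\tfrac43\tau Y\le\gamma/3\le\ln(1+\gamma),$$
where $\ell$ is the loan before $i$ is taken. So $\Psi$ does not increase.

Case (a) thus occurs at most $fX/(W'\ln2)$ times, at total weight at most $2fX$. Since $\ln(1+\tau)\ge\tau/2$, the items of case (b) weigh at most $(8X/\eta)\ln(2C+2)+X$.

At termination $\ell\le\sigma$, so $S$ is a cover. The bound follows from $f\le1/\eta$ and $\ln C=O(\lambda)$. ∎

Every iteration adds a new item, and all loans stay on the grid generated by $\nu$ and $\sigma$. Hence Repay runs in polynomial time.

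### 5.2 Thin Sets and the Margin Lemma

A stall will yield a set of vertices that has little spare capacity and receives little help from $x$.

**Definition 3 (Thin set).** A *thin set of value* $\Lambda\ge0$ is a set $T\subseteq V$ together with subsets $T_i\subseteq T$ and numbers $p_i\ge0$ for $i\in N$. Writing $T^S=T\cap\bigcap_{i\in S}T_i$, we require:

- **(T1)** $\sum_{i:\,v\notin T_i}x_i\le\eta$ for every $v\in T$;
- **(T2)** $\langle p,x\rangle\le\Lambda$ and $F(T)\ge-\Lambda$;
- **(T3)** $\max\{F(T^S),0\}+c_S(T^S)\le\Lambda+p(S)$ for every $S\subseteq N$.

**Lemma 7.** From a stall we can compute, in polynomial time, either a cut or a thin set $T$ of value $9\sigma(T)$ with $\sigma(T)\ge\nu/8$.

*Proof.* Let $(S,a)$ be the stall. Start with $T=V$, and delete single vertices for as long as $\Gamma(T)<\eta\Delta(T)$ is preserved. For $i\notin S$, let $T_i\subseteq T$ attain $\Delta_i(T)$, and let $\gamma_i=\Delta(T)-\Delta_i(T)$. For $i\in S$, put $T_i=T$ and $\gamma_i=0$. Write $\Delta=\Delta(T)$, which is positive.

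*Property (T1).* Fix $v\in T$. Apply the supermodularity of $\delta$ to $T_i$ and a maximizer for $\Delta(T-v)$. This gives $\gamma_i\ge\Delta(T-v)-\Delta_i(T-v)$ for $i\notin S$. If $v\notin T_i$, the two sides differ by exactly $\Delta-\Delta(T-v)$. Since $v$ could not be deleted,
$$\big(\Delta-\Delta(T-v)\big)\sum_{i:\,v\notin T_i}x_i\ \le\ \Gamma(T)-\Gamma(T-v)\ <\ \eta\big(\Delta-\Delta(T-v)\big).$$
The left side is nonnegative, so $\Delta>\Delta(T-v)$ and (T1) holds. As $v$ was arbitrary, we also get $\delta(T)=\Delta$.

The function $A\mapsto\delta(T)-\delta(T\setminus A)$ is therefore nonnegative and submodular on subsets of $T$, hence subadditive. Also $\gamma_i=\delta(T)-\delta(T_i)+c_i\mathbf 1[v_i\in T_i]$ for $i\notin S$. So every $S'\subseteq N$ satisfies
$$\delta(T^{S'})-c_{S'\setminus S}(T^{S'})\ge\Delta-\gamma(S'). \tag{4}$$

*A candidate cut.* Put $q_i=c_i\mathbf 1[v_i\in T]$ for $i\in S$, and $q_i=\gamma_i+a(T\setminus T_i)$ for $i\notin S$. For a cover $O$, combine (4) with
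$$F(T^O)\ge-c_O(T^O)\qquad\text{and}\qquad a(T^O)\ge a(T)-\sum_{i\in O}a(T\setminus T_i).$$
This gives $q(O)\ge q_0:=\Delta+a(T)-\sigma(T)$. On the other hand, $x_i\le1/4$, $c_S\le a$ and (T1) give
$$\langle q,x\rangle\le\tfrac14a(T)+\eta\Delta+\eta\,a(T)\le\tfrac34\big(\Delta+a(T)\big).$$
If $\Delta+a(T)>8\sigma(T)$, then $\langle q,x\rangle\le\frac67q_0$, and we have a cut.

*The thin set.* Suppose instead that $\Delta+a(T)\le8\sigma(T)$. Then $\sigma(T)\ge\nu/8$. Put $p_i=2\gamma_i$.

Property (T2) follows from $\langle p,x\rangle=2\Gamma(T)\le\Delta$ and $-F(T)\le\Delta+a(T)$. By (4), $F(T^{S'})\le\sigma(T)+\gamma(S')$. Since $\gamma_i\ge c_i\mathbf 1[v_i\in T_i]$ for $i\notin S$, we have $c_{S'}(T^{S'})\le a(T)+\gamma(S')$. Adding these bounds gives (T3). ∎

For an assignment $g$, let $r^g_v=(g(v)-b_v)^+$ be its *overload*. Our main lemma says that, unless $x$ can be cut off, the overload can be kept away from all thin sets at once.

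**Lemma 8 (Margin lemma).** There is an integer $C_0=e^{O(\lambda)}$ with the following property. Let $T_j$ be thin sets of values $\Lambda_j$, let $\mu_j\ge0$, and let $y=\sum_j\mu_j\mathbf 1_{T_j}$. If
$$\min_g\langle y,r^g\rangle>C_0\sum_j\mu_j\Lambda_j,$$
then a cut can be found in time polynomial in the input size and $e^\lambda$.

The factor $f$ enters here. Overload can be trapped on an edge whose endpoints lie in different thin sets. By (T1), a cover distributed like $x$ removes each endpoint from its set with probability at most $\eta$. Since $f\eta<1$, it sometimes removes none of them, and must then serve the edge from the little spare capacity that these sets have. The proof is in Appendix A.

### 5.3 Establishing the Approximation Guarantee

*Proof of Proposition 5.* Run the ellipsoid method on $(g,\sigma)$. At a point where $g$ is an assignment and (1) and (2) hold, call Repay. If it succeeds, Lemma 6 applies, and the items with $x_i>1/4$ add only $4X$.

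If Repay stalls, Lemma 7 gives a cut or a thin set $T$. In the second case we return the violated inequality $\sigma(T)\le\beta$, where $\beta$ is the largest power of two strictly below the current value of $\sigma(T)$. This inequality has polynomial encoding length, and $T$ has value at most $18\beta$.

The constraints (2) have the same form, with $T=\{v\}$ and $F(T)=0$:

- If $\bar x_v\le\eta$, take $p=0$, $T_i=\emptyset$ for the items of $v$, and $T_i=T$ for the others. This is a thin set of value 0.
- Otherwise take $T_i=T$ and $p_i=c_i\mathbf 1[v_i=v]$ for all $i$. This is a thin set of value $\bar x_vc_v$.

Suppose that we never obtain a cover or a cut. Then we end with polynomially many inequalities $\sigma(T_j)\le\beta_j$, with $\Lambda_j\le18\beta_j$, that are inconsistent with (1). By Farkas' lemma we can compute $\mu\ge0$ such that $\sum_j\mu_j(\sigma(T_j)-\beta_j)>0$ whenever $g$ is an assignment and (1) holds. Substituting $\sigma=r^g/C$ gives
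$$\min_g\langle y,r^g\rangle>C\sum_j\mu_j\beta_j\ge C_0\sum_j\mu_j\Lambda_j .$$
Lemma 8 now provides a cut. ∎

*Proof of Theorem 1.* The ratio $\max\{f,W+1\}$ is proved in Appendix B. For the other ratio, run the ellipsoid method on $\{x\in[0,1]^N:\langle w,x\rangle\le X\}$, with Proposition 5 as the oracle.

Scale each cut to $q_0=1$, cap its coefficients at 1, and round them up to multiples of $\varepsilon/(8|N|)$. It remains valid for all covers, is still violated by $x$, and has polynomial encoding length. The cover of Lemma 3 satisfies all these inequalities, so the oracle must eventually return a cover.

Including the purchase in Lemma 3, the total weight is at most
$$\frac{1+\varepsilon}{1-\varepsilon}\,f\,\big(L+O(\lambda)\big)\cdot\mathrm{OPT}.$$
Choose $\varepsilon=\Theta(\sqrt{\ln L/L})$. Then $\varepsilon L$ and $\lambda$ are both $O(\sqrt{L\ln L})$. Since $L=O(\log n)$, the quantity $e^\lambda$ is polynomial in $n$. ∎

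## 6 Hardness of Approximation

Let $\mathcal H$ be a hypergraph on a ground set $U$, and let $\mathcal F$ be a family of subsets of $U$. Let $\tau(\mathcal H,\mathcal F)$ be the least number of sets of $\mathcal F$ whose union meets every edge of $\mathcal H$. The following reduction builds on that of Chuzhoy and Naor [5].

**Lemma 9.** Suppose that the edges of $\mathcal H$ have size at most $f$, where $f\ge2$. We can construct in polynomial time a VC-HC instance with edge size at most $f$, unit multiplicities and weights in $\{1,W\}$, such that
$$W\tau\le\mathrm{OPT}\le W\tau+|U|.$$

*Proof.* The vertices are the elements of $U$, of weight 1, and the sets of $\mathcal F$, of weight $W$. Let $D$ be the number of edges of $\mathcal H$, and give each of these edges demand 1. For each $u\in A\in\mathcal F$, add an edge $\{u,A\}$ of demand $D$. The capacity of each vertex is the total demand of the added edges at that vertex.

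If no set containing $u$ is bought, the added edges use all the capacity of $u$. If some such set is bought, then $u$ can serve all its edges in $\mathcal H$. So the sets bought in any solution meet every edge of $\mathcal H$. Conversely, any such sets together with $U$ form a solution. ∎

**Lemma 10.** Let $\varepsilon\in(0,1/8]$ and $s\ge1$. For every sufficiently large constant $B$, there is a polynomial-time map from SAT formulas to an $s$-uniform hypergraph $\mathcal H$ on a set $U$, a family $\mathcal F$, and an integer $t\ge|U|/B$, such that:

- if the formula is satisfiable, then $\tau\le t$;
- otherwise $\tau\ge(1-7\varepsilon)\,s\,t\ln B$.

For $s=1$, the edges of $\mathcal H$ are all the singletons of $U$.

The case $s=1$ is the known hardness of set cover [10, 23]. The general case is proved in Appendix C.

*Proof of Theorem 2.* It suffices to obtain a gap of $(1-O(\varepsilon))f\ln(W/f)$ for small $\varepsilon$.

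**Case $f\le1/\varepsilon$.** Apply Lemma 10 with $s=f$ and $B=\varepsilon W$, followed by Lemma 9. A satisfiable formula gives $\mathrm{OPT}\le(1+\varepsilon)Wt$. An unsatisfiable one gives $\mathrm{OPT}\ge(1-7\varepsilon)fWt\ln(\varepsilon W)$.

**Case $f>1/\varepsilon$.** We use the theorem of Dinur, Guruswami, Khot and Regev [8]. For $f\ge3$ and $\varepsilon'>0$, it maps a formula to an $f$-uniform hypergraph $\mathcal H'$ on $n'$ vertices. The least vertex cover of $\mathcal H'$ has size at most $(\frac1{f-1}+\varepsilon')n'$ if the formula is satisfiable, and at least $(1-\varepsilon')n'$ otherwise. Take $\varepsilon'=\varepsilon/f$.

From the same formula, Lemma 10 with $s=1$ and $B=\varepsilon W/f$ gives a set cover instance $(U,\mathcal F)$. Replace each vertex of $\mathcal H'$ by a disjoint copy of this instance. Replace each edge by all $f$-sets having one element in each of its $f$ copies.

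A set meets all the new edges exactly when the copies that it contains entirely form a vertex cover of $\mathcal H'$. So $\tau$ is the product of the two optima. The new ground set has at most $n'Bt=\varepsilon Wn't/f$ elements.

By Lemma 9, a satisfiable formula gives $\mathrm{OPT}\le(1+2\varepsilon)Wn't/(f-1)$. An unsatisfiable one gives $\mathrm{OPT}\ge(1-8\varepsilon)Wn't\ln(\varepsilon W/f)$. Moreover, $f-1\ge(1-\varepsilon)f$.

In both cases the gap is as required once $W/f$ is large. Only values $s\le1/\varepsilon$ were used, so $K_0$ depends only on $\varepsilon$. ∎

## References

1. H.-C. An, M. Singh, O. Svensson. LP-based algorithms for capacitated facility location. FOCS 2014.
2. J. Batson, D. Spielman, N. Srivastava. Twice-Ramanujan sparsifiers. *SIAM J. Comput.*, 2012.
3. R. Carr, L. Fleischer, V. Leung, C. Phillips. Strengthening integrality gaps for capacitated network design and covering problems. SODA 2000.
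4. W. C. Cheung, M. Goemans, S. C. Wong. Improved algorithms for vertex cover with hard capacities on multigraphs and hypergraphs. SODA 2014.
5. J. Chuzhoy, J. Naor. Covering problems with hard capacities. FOCS 2002; *SIAM J. Comput.*, 2006.
6. K. Clarkson. Las Vegas algorithms for linear and integer programming when the dimension is small. *J. ACM*, 1995.
7. R. Dabas, S. Khuller, E. Rivkin. Capacitated partition vertex cover and partition edge cover. arXiv:2512.17844.
8. I. Dinur, V. Guruswami, S. Khot, O. Regev. A new multilayered PCP and the hardness of hypergraph vertex cover. *SIAM J. Comput.*, 2005.
9. J. Edmonds. Submodular functions, matroids, and certain polyhedra. In *Combinatorial Structures and Their Applications*, 1970.
10. U. Feige. A threshold of ln n for approximating set cover. *J. ACM*, 1998.
11. R. Gandhi, E. Halperin, S. Khuller, G. Kortsarz, A. Srinivasan. An improved approximation algorithm for vertex cover with hard capacities. *J. Comput. Syst. Sci.*, 2006.
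12. F. Grandoni, J. Könemann, A. Panconesi, M. Sozio. A primal-dual bicriteria distributed algorithm for capacitated vertex cover. *SIAM J. Comput.*, 2008.
13. M. Grötschel, L. Lovász, A. Schrijver. *Geometric Algorithms and Combinatorial Optimization*. Springer, 1988.
14. S. Guha, R. Hassin, S. Khuller, E. Or. Capacitated vertex covering. *J. Algorithms*, 2003.
15. M.-J. Kao. Iterative partial rounding for vertex cover with hard capacities. SODA 2017; arXiv:1606.08667.
16. M.-J. Kao, J.-Y. Shiau, C.-C. Lin, D. T. Lee. Tight approximation for partial vertex cover with hard capacities. *Theor. Comput. Sci.*, 2019.
17. M.-J. Kao, H.-L. Tu, D. T. Lee. O(f) bi-approximation for capacitated covering with hard capacities. arXiv:1609.02640.
18. Karthik C. S., D. Minzer (communicators). Improved multilayered PCPs and hypergraph vertex cover. arXiv:2609.06775.
19. S. Khot, O. Regev. Vertex cover might be hard to approximate to within 2−ε. *J. Comput. Syst. Sci.*, 2008.
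20. D. Lokshtanov, A. Sahu, S. Saurabh, V. Surianarayanan, J. Xue. Parameterized approximation for capacitated d-hitting set with hard capacities. SODA 2025.
21. OpenAI. *The Factor-Two Hardness Threshold for Vertex Cover* and *The Unique Games Theorem*. Preprints, github.com/openai/math, September 2026.
22. B. Saha, S. Khuller. Set cover revisited: hypergraph cover with hard capacities. ICALP 2012.
23. L. Trevisan. Non-approximability results for optimization problems on bounded degree instances. STOC 2001.
24. L. Wolsey. An analysis of the greedy algorithm for the submodular set covering problem. *Combinatorica*, 1982.
25. S. C. Wong. Tight algorithms for vertex cover with hard capacities on multigraphs and hypergraphs. SODA 2017; arXiv:1606.07861.

## Appendix A: Proof of Lemma 8

We first try to find a cut in two simple ways (A.2 and A.3). If both fail, we obtain a structural bound on every cover (A.4), and this bound yields the cut (A.5).

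### A.1 Constants and Potentials

Put
$$\theta=e^{-\lambda},\qquad \omega=1+\frac\varepsilon4,\qquad \chi=\frac{\varepsilon}{10}\,\theta^{1/\omega},\qquad K=\frac{16}\chi,\qquad M=\ln K,$$
$$\lambda'=\frac{4(\lambda+1)}\varepsilon,\qquad A=4+\frac{48(2M+1)}\chi,\qquad C_0=\lceil100A(1+\lambda')\rceil .$$
Then $C_0=e^{O(\lambda)}$. Since $1-1/\omega\ge\varepsilon/5$, we have $A\theta=O(\lambda/\varepsilon)\,e^{-\varepsilon\lambda/5}$. This is at most $1/100$ when $c_1$ is large. In computations, the real constants can be replaced by close rational approximations.

Write $T_{j,i}$ and $p_{j,i}$ for the data of the thin set $T_j$. Let
$$R=\min_g\langle y,r^g\rangle,\qquad \Lambda=R/C_0>\sum_j\mu_j\Lambda_j,\qquad p_i=\sum_j\mu_jp_{j,i}.$$
By (T2), $\langle p,x\rangle\le\Lambda$.

A *potential* is a function $z:V\cup E\to\mathbb R_{\ge0}$. It is *monotone* if $z_e\le z_v$ whenever $v\in e$. Inner products use only its values on $V$. For an assignment $g$, let $s^g_v=(b_v-g(v))^+$, and define
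$$F(z)=\langle b,z\rangle-\sum_ed_ez_e,\qquad \partial_g(z)=\sum_e\sum_{v\in e}g_{e,v}(z_v-z_e)+\langle s^g,z\rangle .$$
For monotone $z$, every term of $\partial_g(z)$ is nonnegative. For every $g$ and $z$,
$$F(z)=\partial_g(z)-\langle r^g,z\rangle. \tag{5}$$

Each $S\subseteq N$ defines a monotone potential
$$y^S_v=\sum_j\mu_j\mathbf 1[v\in T_j^S],\qquad y^S_e=\sum_j\mu_j\mathbf 1[e\subseteq T_j^S].$$
It decreases as $S$ grows, and $F(y^S)=\sum_j\mu_jF(T_j^S)$. We identify $y$ with $y^\emptyset$.

Let $H(S)=\min_g\langle y,(r^g-c_S)^+\rangle$, attained by $g^S$. Thus $H(\emptyset)=R$. For a cover $O$ we have $H(O)=0$, and we choose $g^O$ with $r^{g^O}\le c_O$. By (5) and (T3),
$$\partial_{g^{S'}}(y^S)\le\Lambda+p(S)+H(S')\qquad\text{for }S'\subseteq S, \tag{6}$$
$$\langle r^{g^O},y^O\rangle\le\Lambda+p(O)\qquad\text{for covers }O. \tag{7}$$

Finally, for $v\in e$ define
$$\alpha^S_{e,v}=\sum_{j:\,e\not\subseteq T_j}\mu_j\mathbf 1[v\in T_j^S],\qquad \alpha_{e,v}=\alpha^\emptyset_{e,v}=y_v-y_e .$$
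Note that $\alpha^S_{e,v}\le y^S_v-y^S_e$.

### A.2 Edges Have Small Gaps

Let $\mathrm{gap}_e=\min_{v\in e}\alpha_{e,v}$ and $\mathrm{Gap}=\sum_ed_e\,\mathrm{gap}_e$.

**Lemma 11.** If $\mathrm{Gap}>4\Lambda/\varepsilon$, we can compute a cut.

*Proof.* For edges with positive gap, let $t_{i,e,v}=1-\alpha^{\{i\}}_{e,v}/\alpha_{e,v}$. For the other edges let $t_{i,e,v}=0$. By (T1), $\sum_ix_it_{i,e,v}\le\eta$. For a cover $O$, inequality (6) and a union bound give
$$\Lambda+p(O)\ \ge\ \sum_ed_e\min_{v\in e}\alpha^O_{e,v}\ \ge\ \sum_ed_e\,\mathrm{gap}_e\Big(1-\sum_{i\in O}\sum_{v\in e}t_{i,e,v}\Big).$$
So $q_i=p_i+\sum_ed_e\,\mathrm{gap}_e\sum_{v\in e}t_{i,e,v}$ satisfies $q(O)\ge q_0:=\mathrm{Gap}-\Lambda$. Moreover,
$$\langle q,x\rangle\le\Lambda+f\eta\,\mathrm{Gap}\le(1-3\varepsilon/4)\,\mathrm{Gap}\le(1-\varepsilon/4)\,q_0. \qquad∎$$

From now on we assume $\mathrm{Gap}\le4\Lambda/\varepsilon$. In particular, $\mathrm{Gap}\le R/100$.

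### A.3 A Distribution over Near-Covers

Let $\Pi$ be the set of triples $(j,k,v)$ with $v\in T_j\cap T_k$, where $j=k$ is allowed. A triple *survives* $S$ if $v\in T_j^S\cap T_k^S$.

**Lemma 12.** We can compute either a cut or a distribution over sets $S\subseteq N$ with these properties: always $H(S)\le\theta R$ and $p(S)\le\lambda'\Lambda$, and each triple survives with probability at least $\chi$.

*Proof.* By LP duality,
$$H(S)=\max_{0\le z\le y}\Big(\sum_ed_e\min_{v\in e}z_v-\langle b+c_S,z\rangle\Big),\qquad z\in\mathbb R^V .$$
Take optimizers $z,z'$ for $S,S'$. Using their coordinatewise minimum for $S\cup S'$ and their maximum for $S\cap S'$ shows that $H$ is supermodular. Hence every cover $O$ satisfies Wolsey's inequality
$$\sum_{i\in O}\big(H(S)-H(S+i)\big)\ge H(S). \tag{8}$$

**Constructing one set.** Give the triples positive weights, and let $Z(S)$ be the total weight surviving $S$. Start from $S=\emptyset$. While $H(S)>\theta R$, put
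$$h_i=1-\frac{H(S+i)}{H(S)},\qquad \zeta_i=1-\frac{Z(S+i)}{Z(S)}.$$
If $\langle h,x\rangle<1-\varepsilon/4$, then (8) is a cut. Otherwise, (T1) gives $\langle\zeta,x\rangle\le2\eta\le1-\varepsilon$, and so
$$\sum_ix_i\Big(h_i-\omega\zeta_i-\frac{\varepsilon p_i}{4\Lambda}\Big)\ge1-\frac\varepsilon4-\omega(1-\varepsilon)-\frac\varepsilon4>0 .$$
Add to $S$ an item for which the bracket is positive.

For this item, $1-h_i\le1-\omega\zeta_i\le(1-\zeta_i)^\omega$. Thus $H(S)/R\le(Z(S)/Z(\emptyset))^\omega$ throughout, and before the last step $Z(S)\ge\theta^{1/\omega}Z(\emptyset)$. The last step has $\zeta_i<1/\omega$, so finally $Z(S)\ge2\chi Z(\emptyset)$. The values $h_i$ of the chosen items sum to at most $\lambda+1$, which gives $p(S)\le\lambda'\Lambda$.

**Reweighting.** As in [6], start with unit weights. Repeatedly construct a set $S$ and halve the weights of the triples that survive it. Each round multiplies the total weight by at most $1-\chi$.

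If a triple survives exactly $k$ of the first $m$ rounds, then $2^{-k}\le|\Pi|e^{-\chi m}$. For $m=\lceil4\chi^{-1}\ln(|\Pi|+1)\rceil$ this forces $k\ge\chi m$. Use the uniform distribution on these $m$ sets. ∎

From now on we assume that this distribution exists.

### A.4 A Bound on Every Cover

For a cover $O$, define
$$J(O)=\sum_{e:\ 4y^O_e>y_e}\ \sum_{v\in e}g^O_{e,v}\min\{\alpha_{e,v},\,y_e\},\qquad Q(O)=p(O)+(1+\lambda')\Lambda+\theta R .$$

**Lemma 13.** Every cover $O$ satisfies $J(O)\le(16/\chi)(2M+1)\,Q(O)$.

*Proof.* For $u,u'\ge0$, let
$$\psi(u,u')=\int_1^K\min\{tu,u'\}\,\frac{dt}{t^2}.$$
This function is nondecreasing in both arguments. It is $M$-Lipschitz in $u$ and 1-Lipschitz in $u'$, and $\psi(u,u')\le Mu$. Almost everywhere,
$$\partial\psi/\partial u'\ge\min\{1,u/u'\}-1/K. \tag{9}$$
Draw $S$ from the distribution of Lemma 12, and consider the monotone potential $z=\psi(y^{O\cup S},y^S)$.

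**Upper bound.** Apply (5) to both $g^O$ and $g^S$, and then use (6) and (7):
$$\begin{aligned}\partial_{g^O}(z)&\le\partial_{g^S}(z)+\langle r^{g^O},z\rangle\\&\le M\,\partial_{g^S}(y^{O\cup S})+\partial_{g^S}(y^S)+M\langle r^{g^O},y^O\rangle\ \le\ (2M+1)\,Q(O).\end{aligned}$$

**Lower bound.** Fix $v\in e$ with $4y^O_e>y_e$, and suppose that $m=\min\{\alpha_{e,v},y_e\}$ is positive. Put
$$I=\frac{m}{\alpha_{e,v}}\,\alpha^S_{e,v},\qquad I'=\sum_{k:\,e\subseteq T_k^O}\mu_k\mathbf 1[v\in T_k^S].$$
Then $I\le m$ and $I'\le\min\{y^{O\cup S}_v,\,y_e\}$. Also $y^S_e+I\le\min\{y^S_v,\,2y_e\}$. By monotonicity and (9),
$$z_v-z_e\ \ge\ \psi\big(y_v^{O\cup S},\,y_e^S+I\big)-\psi\big(y_v^{O\cup S},\,y_e^S\big)\ \ge\ I\Big(\frac{I'}{2y_e}-\frac1K\Big).$$
Every triple survives with probability at least $\chi$, so $\mathbb E[II']\ge\chi\,m\,y^O_e$. Therefore
$$\mathbb E[z_v-z_e]\ge m\Big(\frac\chi8-\frac\chi{16}\Big)=\frac{\chi m}{16}.$$
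All other terms of $\partial_{g^O}(z)$ are nonnegative. Hence $\mathbb E\,\partial_{g^O}(z)\ge\chi J(O)/16$, and the lemma follows. ∎

### A.5 The Cut

Let $g=g^\emptyset$, so that $\langle y,r^g\rangle=R$. Complementary slackness gives a potential $y'$ with $y'_v\le y_v$ and $y'_e=\min_{v\in e}y'_v$, such that
$$g_{e,v}>0\Rightarrow y'_v=y'_e,\qquad r^g_v>0\Rightarrow y'_v=y_v,\qquad s^g_v>0\Rightarrow y'_v=0 .$$
Define
$$\kappa_v=\sum_{e\ni v}g_{e,v}\Big(y_v-\min_{u\in e}y_u\Big)+s^g_vy_v\ \ge0,\qquad \kappa=\sum_v\kappa_v .$$
By (5) and (T2),
$$\kappa=\partial_g(y)-\mathrm{Gap}=F(y)+R-\mathrm{Gap}\ge R-\Lambda-\mathrm{Gap}\ge0.98R .$$

Fix a cover $O$. Call $v$ *good* if $4y^O_v\ge y_v$. Consider the potentials
$$z=\min\{y,\,4y^O\},\qquad z'=(z-y')^+ .$$
We claim that
$$\sum_{v\text{ good}}\kappa_v\ \le\ \partial_g(z')\ \le\ \partial_{g^O}(z')\ \le\ \partial_{g^O}(z)\ \le\ 4\,\partial_{g^O}(y^O)+3J(O). \tag{10}$$

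*First inequality.* If $g_{e,v}>0$, then $y'_v=y'_e$, so $z'_v\ge z'_e$. If in addition $v$ is good, then $z'_v=y_v-y'_e$ and $z'_e\le\min_{u\in e}y_u-y'_e$. If $v$ is good and $s^g_v>0$, then $z'_v=y_v$. Summing these terms gives the inequality.

*Second inequality.* The potential $z'$ vanishes wherever $r^g_v>0$. So (5) gives $\partial_g(z')=F(z')\le\partial_{g^O}(z')$.

*Third inequality.* Both $z$ and $y'$ are monotone. Hence $z'_v-z'_e\le z_v-z_e$ for $v\in e$, and clearly $z'_v\le z_v$.

*Fourth inequality.* We always have $z_v\le4y^O_v$. If $4y^O_e\le y_e$, then $z_v-z_e\le4(y^O_v-y^O_e)$. Otherwise $z_e=y_e$, and $y^O_e\le y_e$ gives
$$z_v-z_e=\min\{\alpha_{e,v},\ 4y^O_v-y_e\}\le4(y^O_v-y^O_e)+3\min\{\alpha_{e,v},\,y_e\}.$$
This proves (10).

By (6) and Lemma 13, the right side of (10) is at most $A\,Q(O)\le A\,p(O)+R/50$. If $v$ is not good, then
$$\sum_{i\in O}\big(y_v-y_v^{\{i\}}\big)\ge y_v-y^O_v>\tfrac34y_v .$$
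Also $\kappa_v=0$ whenever $y_v=0$. Therefore the coefficients
$$q_i=Ap_i+\frac43\sum_{v:\,y_v>0}\kappa_v\Big(1-\frac{y_v^{\{i\}}}{y_v}\Big)$$
satisfy $q(O)\ge q_0:=\kappa-R/50\ge0.97\kappa$. They do not depend on $O$. Finally, (T1) and $\eta\le1/2$ give
$$\langle q,x\rangle\le A\Lambda+\tfrac43\eta\kappa\le\frac R{100}+\frac23\kappa\le0.68\kappa .$$
So $(q,q_0)$ is a cut. This proves Lemma 8. ∎

## Appendix B: The Ratio max{f, W+1}

This appendix follows Wong [25] and uses the edge folding of Kao [15] and Wong. Only the final accounting involves the weights.

Solve (LP) for the original instance. Call $v$ *large* if $x_v>1/f$ and *small* if $0<x_v<1/f$. Add the constraints $x_v\ge1/f$ for large vertices and $x_v\le1/f$ for small ones. Repeatedly compute an optimal extreme point and apply one of two operations.

- **Fold.** If $h_{e,v}=x_v$ for a large $v$, assign $e$ entirely to $v$, delete $e$, and decrease $c_v$ by $d_e$.
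- **Freeze.** If $x_v\in\{0,1/f\}$ for an unfrozen $v$, make $x_v$ and all $h_{e,v}$ constants. The vertex is then neither large nor small.

Each operation keeps the current point feasible, so the LP value never increases. After at most $|E|+n$ operations we reach an extreme point at which neither applies.

Buy $\lceil x_v\rceil$ copies of each $v$. A vertex that received folded edges has $x_v\ge1/f$ and nonnegative remaining capacity. Hence this is a solution.

Call a large vertex *full* if $x_v=m_v$. We claim that there are no more small vertices than full ones. For each small $v$, multiply $x_v$ and all $h_{e,v}$ by $1+t_v$, where $t_v$ is an unknown. Every remaining edge containing a small vertex also contains a vertex $u$ with $h_{e,u}>1/f$, and this $u$ is large. Fix one such $u$, and let $h_{e,u}$ absorb the change in that edge.

At a large vertex that is not full, adjust $x_u$ to match any change in load. At a full vertex, require that the load does not change. This is one homogeneous linear equation per full vertex. If the claim failed, these equations would have a nonzero solution $t$. Since $h_{e,u}<x_u$ at all large vertices, small multiples of both $t$ and $-t$ would be feasible, contradicting extremality.

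Charge each small vertex to a distinct full vertex $u$. The pair costs at most $(W+1)w_ux_u$. Every other vertex has $\lceil x_v\rceil\le fx_v$. The total is therefore at most $\max\{f,W+1\}\cdot\mathrm{OPT}$. ∎

## Appendix C: Proof of Lemma 10

**The proof system.** We use Feige's $k$-prover system [10, Section 2.3]. There is an absolute constant $c>0$ with the following property. For constants $k$ and $\rho$, where $\rho>k$ is a power of two, a SAT formula can be turned in polynomial time into this game.

- Each prover has $Q$ possible questions. The verifier chooses one of $15^{\rho/2}Q$ random strings $r$. The string determines one question per prover, and each prover's question is uniformly distributed.
- Each question has at most $4^\rho$ answers. Together with $r$, an answer determines a *label* in $\{0,1\}^\rho$.
- If the formula is satisfiable, some strategy makes all $k$ labels equal for every $r$.
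- Otherwise, under every strategy, the probability that some two labels are equal is at most $k^22^{-c\rho}$.

Take
$$k=\lceil12/\varepsilon^2\rceil,\qquad M=\lfloor B^{1-\varepsilon}\rfloor,\qquad Z=\lfloor(1-4\varepsilon)sk\ln M\rfloor .$$
Choose $\rho=O(\log Z)$ with $k^22^{-c\rho}<\varepsilon/Z^2$, and let $P=\lceil Z\log_2(k2^\rho+1)\rceil+1$.

**The gadget.** The gadget has $P$ blocks, each consisting of $s$ groups of $M$ elements. Its edges are the $s$-sets that contain one element from each group of a block.

For each label $a$ and each block, independently choose a uniformly random group. Place each element of that group in one of $A_{a,1},\dots,A_{a,k}$, uniformly and independently. For every $a$, the union of these $k$ sets meets every edge. We claim that, with positive probability, the following also holds.

> (∗) Any at most $Z$ sets $A_{a,i}$ with distinct labels $a$ leave some edge untouched.

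Fix such a collection and one group, and let $u=(1-4\varepsilon)k\ln M$. The number of labels in the collection that choose this group is binomial with mean at most $u$. By the Chernoff bound, it exceeds $(1+\varepsilon)u$ with probability at most $e^{-\varepsilon^2u/3}\le M^{-2}$.

If it does not, then the elements of the group are uncovered independently, each with probability at least
$$(1-1/k)^{(1+\varepsilon)u}\ge M^{-(1+\varepsilon)^2(1-4\varepsilon)}\ge M^{-1+\varepsilon}.$$
So the group is fully covered with probability at most $M^{-2}+e^{-M^\varepsilon}$. For large $M$, each block therefore has an untouched edge with probability at least $1/2$.

The blocks are independent, and there are at most $(k2^\rho+1)^Z<2^P$ collections. This proves the claim. The gadget has constant size, so one satisfying (∗) can be found by exhaustive search.

**The instance.** Let $\mathcal H$ consist of one copy of the gadget for each string $r$. The family $\mathcal F$ has one set for each prover $i$, question $q$ and answer to $q$. For every $r$ that sends $q$ to prover $i$, this set contains the set $A_{a,i}$ of copy $r$, where $a$ is the label determined by the answer and $r$.

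Put $t=kQ$. Then
$$|U|/t=15^{\rho/2}sMP/k=M(\log M)^{O(1)}\le B$$
for large $B$. If the formula is satisfiable, the answers of a perfect strategy give $\tau\le t$.

**Soundness.** Suppose that at most $(1-\varepsilon)ZQ$ sets meet every edge. For a random $r$, the expected number of chosen sets that answer one of its $k$ questions is at most $(1-\varepsilon)Z$. So at least an $\varepsilon$ fraction of the strings have at most $Z$ such sets.

For each of these strings, (∗) shows that two of the sets belong to different provers and have the same label. Let each prover answer uniformly among the chosen answers to its question, or arbitrarily if there are none. Then two labels agree with probability at least $\varepsilon/Z^2>k^22^{-c\rho}$, so the formula is satisfiable.

An unsatisfiable formula therefore has $\tau>(1-\varepsilon)ZQ\ge(1-7\varepsilon)\,s\,t\ln B$ for large $B$. ∎
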